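\documentclass[11pt, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\counterwithout{subsection}{section}
\renewcommand{\thesection}{\Roman{section}}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\modcat}{mod}
\DeclareMathOperator{\idim}{inj\,dim}
\DeclareMathOperator{\add}{add}
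\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\torf}{torf}
\DeclareMathOperator{\ftors}{ff-tors}
\newcommand{\lp}[1]{{}^{\perp}#1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ff}{^{\mathrm{ff}}}

\begin{document}

\title{A short proof of the flip-flop theorem for posets of torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Goguet proved that a 1-APR tilt of a finite dimensional algebra changes the poset of torsion classes by a flip-flop,
    and likewise the poset of functorially finite torsion classes.
    We prove both statements by one short argument with modules.
    The two module categories share all their indecomposables but one,
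    a simple projective $P$ on one side and a simple injective $I$ on the other.
    The key step is that $P$ can be added to a torsion class
    exactly when $I$ can be added to the matching torsion-free class.
    No derived category, silting theory or extriangulated category is needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Torsion classes go back to Dickson \cite{Dic}.
For a finite dimensional algebra $\Lambda$ they form a lattice $\tors \Lambda$ under inclusion, see \cite{DIRRT}.
The functorially finite ones form a subposet $\ftors \Lambda$, which is described by $\tau$-tilting theory \cite{AIR}.
For path algebras of Dynkin quivers the two posets agree and are Cambrian lattices \cite{IT}.

Ladkani's flip-flop \cite{Lad1} passes between two ways of gluing posets $X$ and $Y$ along an order-preserving map $X \to Y$,
one with $X$ on top and one with $X$ at the bottom.
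He showed that it preserves the derived category of the incidence algebra of a finite poset.
In \cite{Lad2} he proved that reflecting an acyclic quiver $Q$ at a sink changes $\ftors kQ$ by a flip-flop.
A related combinatorial operation on Cambrian lattices is studied by Nagano \cite{Nag}.

Goguet \cite{Gog} extended Ladkani's theorem from reflections to 1-APR tilts in the sense of Iyama and Oppermann \cite{IO}.
These are the tilts of Auslander, Platzeck and Reiten \cite{APR} at a simple projective module of injective dimension one.
The purpose of this paper is to give a simpler proof of his two main results.

\begin{introtheorem}[{\cite[Theorem~1]{Gog}}] \label{intro ff}
    If $\Gamma$ is a 1-APR tilt of a finite dimensional algebra $\Lambda$,
    then $\ftors \Lambda$ and $\ftors \Gamma$ are related by a flip-flop.
\end{introtheorem}

\begin{introtheorem}[{\cite[Theorem~2]{Gog}}] \label{intro arbitrary}
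    Under the same hypothesis, $\tors \Lambda$ and $\tors \Gamma$ are related by a flip-flop.
\end{introtheorem}

The only earlier proofs we know in this generality are those of \cite{Gog}, where the theorems are treated separately,
both times inside the derived category.
The first proof uses silting mutation and the fact that an almost complete 2-term silting complex has exactly two completions \cite{AIR}.
The second builds an extriangulated category from two t-structures
and repeatedly applies the reduction theorem for s-torsion pairs of \cite{AET}.
The proof below uses only three classical results:
the tilting theorem for an APR tilting module, the Auslander--Reiten formula,
and, for Theorem~\ref{intro ff}, Smal\o{}'s criterion for functorial finiteness.

The strategy is as follows.
Removing the simple projective $P$ from $\modcat \Lambda$,
or a simple injective $I$ from $\modcat \Gamma$, leaves the same category $\cE$.
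Let $Y$ be the poset of pairs $(\cU, \cV)$ of subcategories of $\cE$ which are each other's Hom-orthogonals.
Then $\tors \Lambda$ consists of $Y$ and of a second copy, placed above, of the pairs for which $\cU + P$ is a torsion class.
Similarly, $\tors \Gamma$ consists of $Y$ and of a second copy, placed below, of the pairs for which $\cV + I$ is a torsion-free class.
So there is no isomorphism to construct between the two extra parts, and no diagram to check:
we only have to see that two subsets of $Y$ are equal.
They are equal because a morphism $s : M \to N$ of $\cE$ fits in an exact sequence of the first form below
if and only if it fits in one of the second:
\begin{align*}
    0 \to P^n \to M \xrightarrow{s} N \to 0 &\quad \text{in } \modcat \Lambda, \\
    0 \to M \xrightarrow{s} N \to I^n \to 0 &\quad \text{in } \modcat \Gamma.
\end{align*}
This gives Theorem~\ref{intro arbitrary}.
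The same flip-flop restricts to the functorially finite classes, which gives Theorem~\ref{intro ff}.

Several ingredients are known, although we prove them here.
Splitting the torsion classes according to whether they contain $P$, and then comparing two such decompositions,
is the plan of \cite{Lad2} and \cite{Gog}.
The two descriptions of $Y$ are easy cases of the description of an interval of torsion classes by its heart,
see \cite[Theorem~4.4]{Tat} and \cite[Corollary~3.15]{AET}, where functorial finiteness is also studied.
For quivers, torsion classes are transported along reflection functors in \cite{IT, Lad2, Tho}.
Our contribution is the reduction to an equality of subsets, the direct proof of that equality (Proposition~\ref{key}),
and the deduction of Theorem~\ref{intro ff} from it.

Sections \ref{sec torsion} to \ref{sec flip-flop} contain the preliminaries.
Section~\ref{sec decomposition} gives the two decompositions,
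and section~\ref{sec comparison} compares them and proves Theorem~\ref{intro arbitrary}.
Theorem~\ref{intro ff} is proved in section~\ref{sec restriction}.

\section*{Conventions}

Algebras are basic and finite dimensional over an arbitrary field $k$, and $D = \Hom_k(-,k)$.
Modules are finitely generated right modules.
Subcategories are full and closed under isomorphisms, finite direct sums and direct summands.
Given a subcategory $\cC$ and a module $M$, we write $\cC + M$ for the smallest subcategory containing both.
We put
\[\cC^\perp = \{N \mid \Hom(\cC, N) = 0\}, \qquad \lp{\cC} = \{N \mid \Hom(N, \cC) = 0\},\]
and define $M^\perp$ and $\lp M$ in the same way.
The direct summands, the quotients and the submodules of the modules $M^n$ form the subcategories $\add M$, $\Fac M$ and $\Sub M$.

\section{Preliminaries}

\subsection{Torsion classes and torsion-free classes} \label{sec torsion}

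We use the definition by orthogonality; see \cite[VI.1]{ASS} for its equivalence with the other usual ones.

\begin{definition}
    Subcategories $\cT$ and $\cF$ of $\modcat \Lambda$ form a \emph{torsion pair} $(\cT, \cF)$ if $\cF = \cT^\perp$ and $\cT = \lp{\cF}$.
    In that case $\cT$ is a \emph{torsion class} and $\cF$ is a \emph{torsion-free class}.
\end{definition}

Thus the torsion classes are the subcategories of the form $\lp{\cC}$, and they are closed under quotients and extensions.
The torsion-free classes are those of the form $\cC^\perp$, and they are closed under submodules and extensions.
The sets $\tors \Lambda$ and $\torf \Lambda$ of these classes are stable under intersection,
and $\cT \mapsto \cT^\perp$ is an isomorphism of posets $(\tors \Lambda, \subseteq) \simeq (\torf \Lambda, \supseteq)$.

A subcategory is \emph{functorially finite} if every module has a left and a right approximation by it.
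We only use this notion through the following criterion.

\begin{theorem}[{\cite{Sma}}] \label{Smalo}
    For a torsion pair $(\cT, \cF)$ in $\modcat \Lambda$, these conditions are equivalent:
    \begin{enumerate}
        \item $\cT$ is functorially finite;
        \item $\cF$ is functorially finite;
        \item $\cT = \Fac M$ for some module $M$;
        \item $\cF = \Sub N$ for some module $N$.
    \end{enumerate}
\end{theorem}

\subsection{1-APR tilting} \label{sec APR}

Let $T$ be a tilting $\Lambda$-module of projective dimension at most one, and let $\Gamma = \End_\Lambda(T)$.
Consider the functors
\[F = \Hom_\Lambda(T,-), \quad F' = \Ext^1_\Lambda(T,-), \quad G = - \otimes_\Gamma T, \quad G' = \Tor_1^\Gamma(-,T).\]
The kernel of a functor is the subcategory of modules on which it vanishes.

\begin{theorem}[{\cite{BB, HR}, see also \cite[VI.3]{ASS}}] \label{tilting}
    The pairs $(\Ker F', \Ker F)$ and $(\Ker G, \Ker G')$ are torsion pairs in $\modcat \Lambda$ and $\modcat \Gamma$ respectively.
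    The functors $F$ and $G$ induce mutually inverse equivalences between $\Ker F'$ and $\Ker G'$.
    The functors $F'$ and $G'$ do the same between $\Ker F$ and $\Ker G$.
\end{theorem}

Suppose that $\Lambda = P \oplus R$, where $P$ is simple, projective and not injective.
Then $T = \tau^{-1} P \oplus R$ is such a tilting module, and $\Ker F = \add P$;
see \cite{APR} or \cite[VI.2.8]{ASS}.

\begin{definition}
    If $\idim P = 1$, the algebra $\Gamma = \End_\Lambda(\tau^{-1} P \oplus R)$ is a \emph{1-APR tilt} of $\Lambda$.
\end{definition}

We fix a 1-APR tilt for the rest of the paper, and put $I = F'P$.
By Theorem~\ref{tilting}, the module $I$ is indecomposable, $G'I \simeq P$, and
\[\Ker F' = \lp P, \qquad \Ker F = \add P, \qquad \Ker G = \add I, \qquad \Ker G' = I^\perp.\]
The next lemma is contained in \cite[Lemma~3.7]{IO}.
It is the only place where we use that $\idim P \leq 1$.

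\begin{lemma} \label{I}
    The $\Gamma$-module $I$ is simple and injective.
\end{lemma}

\begin{proof}
    A simple quotient of $I$ lies in the torsion class $\add I$, so it is isomorphic to $I$.
    Since $\idim P \leq 1$, the Auslander--Reiten formula is an isomorphism of functors
    $\Ext^1_\Lambda(-,P) \simeq D\Hom_\Lambda(\tau^{-1}P, -)$, see \cite[IV.2.14]{ASS}.
    Hence $I$ is the dual of $\Hom_\Lambda(\tau^{-1}P, T)$,
    which is a direct summand of the left $\Gamma$-module $\Gamma$.
\end{proof}

\begin{lemma} \label{exchange}
    Let $s : M \to N$ be a morphism in $\lp P$.
    Then $s$ is surjective with kernel in $\add P$ if and only if $Fs$ is injective with cokernel in $\add I$.
\end{lemma}

\begin{proof}
    An exact sequence $0 \to P^n \to M \xrightarrow{s} N \to 0$ gives an exact sequence
    \[0 = F(P^n) \to FM \xrightarrow{Fs} FN \to I^n \to F'M = 0.\]
    An exact sequence $0 \to FM \xrightarrow{Fs} FN \to I^n \to 0$ gives an exact sequence
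    \[0 = G'FN \to P^n \to GFM \xrightarrow{GFs} GFN \to G(I^n) = 0,\]
    and $GF$ is isomorphic to the identity on $\lp P$.
\end{proof}

\subsection{Flip-flop of posets} \label{sec flip-flop}

We recall Ladkani's construction.

\begin{definition}[{\cite{Lad1}}]
    Let $f : X \to Y$ be an order-preserving map.
    The orders $\leq^f_+$ and $\leq^f_-$ on the disjoint union $X \sqcup Y$ restrict to the given orders on $X$ and on $Y$.
    Their only other relations are, for $x \in X$ and $y \in Y$,
    \[x \leq^f_+ y \iff f(x) \leq y, \qquad\qquad y \leq^f_- x \iff y \leq f(x).\]
    Two posets are \emph{related by a flip-flop} if, for some $f$,
    one is isomorphic to $(X \sqcup Y, \leq^f_+)$ and the other to $(X \sqcup Y, \leq^f_-)$.
\end{definition}

In this paper $f$ is always the inclusion of a subposet $X \subseteq Y$, and we omit it from the notation.
Each element of $X$ then occurs twice in $X \sqcup Y$.

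\section{Flip-flop for arbitrary torsion classes}

\subsection{The flip-flop decomposition} \label{sec decomposition}

Since $P$ is simple and projective, a nonzero morphism to $P$ is a split epimorphism.
So $P$ is the only indecomposable $\Lambda$-module outside $\lp P$.
Consequently, every subcategory of $\modcat \Lambda$ is either $\cU$ or $\cU + P$ for a unique subcategory $\cU$ of $\lp P$.
Dually, by Lemma~\ref{I}, every subcategory of $\modcat \Gamma$ is either $\cV$ or $\cV + I$ for a unique subcategory $\cV$ of $I^\perp$.
We use these facts freely. Set
\begin{align*}
    Y_\Lambda &= \{\cU \in \tors \Lambda \mid \cU \subseteq \lp P\}, &
    X_\Lambda &= \{\cU \in Y_\Lambda \mid \cU + P \in \tors \Lambda\}, \\
    Y_\Gamma &= \{\cV \in \torf \Gamma \mid \cV \subseteq I^\perp\}, &
    X_\Gamma &= \{\cV \in Y_\Gamma \mid \cV + I \in \torf \Gamma\}.
\end{align*}
We order the sets in the first row by inclusion, and those in the second row by reverse inclusion.
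The following restates the decompositions of \cite[section~6]{Gog}.

\begin{proposition} \label{decomposition}
    We have $\tors \Lambda \simeq (X_\Lambda \sqcup Y_\Lambda, \leq_-)$ and $\tors \Gamma \simeq (X_\Gamma \sqcup Y_\Gamma, \leq_+)$.
\end{proposition}

\begin{proof}
    The torsion classes not containing $P$ are the elements of $Y_\Lambda$.
    A torsion class $\cT$ containing $P$ equals $\cU + P$, where $\cU = \cT \cap \lp P$ is a torsion class and so lies in $X_\Lambda$.
    We thus get a bijection $X_\Lambda \sqcup Y_\Lambda \to \tors \Lambda$,
    given by $\cU \mapsto \cU + P$ on $X_\Lambda$ and by $\cU \mapsto \cU$ on $Y_\Lambda$.
    For $\cU, \cU' \subseteq \lp P$ we have
    \[\cU + P \subseteq \cU' + P \iff \cU \subseteq \cU' + P \iff \cU \subseteq \cU',\]
    and $\cU + P \nsubseteq \cU'$. So inclusion corresponds to $\leq_-$.

    The same argument, with $I$ in place of $P$, gives a bijection $X_\Gamma \sqcup Y_\Gamma \to \torf \Gamma$.
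    As $\cV + I \supseteq \cV'$ is equivalent to $\cV \supseteq \cV'$, reverse inclusion corresponds to $\leq_+$.
    Finally, $(\torf \Gamma, \supseteq) \simeq \tors \Gamma$.
\end{proof}

\subsection{Comparison of the decompositions} \label{sec comparison}

We now produce an isomorphism $Y_\Lambda \simeq Y_\Gamma$ and show that it takes $X_\Lambda$ onto $X_\Gamma$.

\begin{convention}
    We identify $\lp P$ with $I^\perp$ by means of $F$ and $G$, and call this category $\cE$.
    An object of $\cE$ can be read as a $\Lambda$-module or as a $\Gamma$-module.
    The morphisms between objects of $\cE$ are the same in both readings,
    but their kernels and cokernels need not be.
\end{convention}

\begin{proposition} \label{common part}
    For subcategories $\cU$ and $\cV$ of $\cE$, these conditions are equivalent:
    \begin{enumerate}
        \item $(\cU, \cV + P)$ is a torsion pair in $\modcat \Lambda$;
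        \item $(\cU + I, \cV)$ is a torsion pair in $\modcat \Gamma$;
        \item $\cV = \cU^\perp \cap \cE$ and $\cU = \lp{\cV} \cap \cE$.
    \end{enumerate}
    The set $Y$ of such pairs $(\cU, \cV)$ is the graph of an isomorphism of posets $\rho : Y_\Lambda \to Y_\Gamma$.
\end{proposition}

\begin{proof}
    In $\modcat \Lambda$ we have $\cE = \lp P$, so $\cU^\perp = (\cU^\perp \cap \cE) + P$ and $\lp{(\cV + P)} = \lp{\cV} \cap \cE$.
    Hence (1) is equivalent to (3).
    In $\modcat \Gamma$ we have $\cE = I^\perp$, so $\lp{\cV} = (\lp{\cV} \cap \cE) + I$ and $(\cU + I)^\perp = \cU^\perp \cap \cE$.
    Hence (2) is equivalent to (3).

    The torsion-free class of any $\cU \in Y_\Lambda$ contains $P$, so $\cU$ satisfies (1) for exactly one $\cV$.
    Likewise, any $\cV \in Y_\Gamma$ satisfies (2) for exactly one $\cU$.
    So $Y$ is the graph of a bijection, and by (3) this bijection and its inverse reverse inclusions.
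\end{proof}

The next proposition is the core of the proof.

\begin{proposition} \label{key}
    Let $(\cU, \cV) \in Y$.
    Then $\cU + P$ is a torsion class in $\modcat \Lambda$ if and only if $\cV + I$ is a torsion-free class in $\modcat \Gamma$.
    In other words, $\rho(X_\Lambda) = X_\Gamma$.
\end{proposition}

\begin{proof}
    Suppose that $\cU + P$ is a torsion class.
    We show that $\cV + I = (\cU \cap \lp I)^\perp$ in $\modcat \Gamma$.
    The right-hand side contains $\cV$ and $I$,
    so it is enough to show that it contains no object $N$ of $\cE$ outside $\cV$.
    For such an $N$, there is a nonzero morphism $h : U \to N$ with $U \in \cU$.
    Let $s : K \to U$ be the kernel, in $\modcat \Gamma$, of a morphism $U \to I^n$ whose components span $\Hom_\Gamma(U,I)$.
    Then $K \in \cE$, as $I^\perp$ is closed under submodules.
    Every morphism $K \to I$ extends to $U$ because $I$ is injective, and is therefore zero.
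    The cokernel of $s$ embeds in the semisimple module $I^n$, so it lies in $\add I$.
    By Lemma~\ref{exchange}, there is an exact sequence of $\Lambda$-modules
    \[0 \to P^m \to K \xrightarrow{s} U \to 0.\]
    It shows that $K \in (\cU + P) \cap \cE = \cU$ and that $hs \neq 0$.
    So $N$ receives a nonzero morphism from $K \in \cU \cap \lp I$, as required.

    Conversely, suppose that $\cV + I$ is a torsion-free class.
    The dual argument shows that $\cU + P = \lp{(\cV \cap P^\perp)}$ in $\modcat \Lambda$.
    Indeed, the right-hand side contains $\cU$ and $P$.
    An object $M$ of $\cE$ outside $\cU$ has a nonzero morphism $h : M \to V$ with $V \in \cV$.
    Let $s : V \to C$ be the cokernel, in $\modcat \Lambda$, of a morphism $P^n \to V$ whose components span $\Hom_\Lambda(P,V)$.
    Then $C \in \cE$, as $\lp P$ is closed under quotients.
    Since $P$ is projective and simple, $C \in P^\perp$ and the kernel of $s$ lies in $\add P$.
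    By Lemma~\ref{exchange}, there is an exact sequence of $\Gamma$-modules
    \[0 \to V \xrightarrow{s} C \to I^m \to 0.\]
    So $C \in \cV \cap P^\perp$ and $sh \neq 0$, whence $M \notin \lp{(\cV \cap P^\perp)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro arbitrary}]
    By Propositions \ref{decomposition}, \ref{common part} and \ref{key}, we have
    $\tors \Lambda \simeq (X_\Lambda \sqcup Y_\Lambda, \leq_-)$ and
    \[\tors \Gamma \simeq (X_\Gamma \sqcup Y_\Gamma, \leq_+) \simeq (X_\Lambda \sqcup Y_\Lambda, \leq_+). \qedhere\]
\end{proof}

\begin{remark}
    The constructions $U \mapsto K$ and $V \mapsto C$ are module-theoretic forms of the functors $\theta$ and $\xi$ of \cite[section~12]{Gog}.
    There they provide an equivalence $P^\perp \simeq \lp I$ along which torsion pairs are transported.
    We do not need that equivalence.
\end{remark}

\begin{example}
    Let $\Lambda$ be a path algebra of type $A_2$.
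    Its three indecomposables form an exact sequence $0 \to P \to Q \to S \to 0$,
    which Lemma~\ref{exchange} turns into $0 \to Q \to S \to I \to 0$ over $\Gamma$.
    Here $\cE = \add(Q \oplus S)$, and $Y$ is the chain
    \[(0, \cE) < (\add S, \add Q) < (\cE, 0).\]
    The two ends satisfy the conditions of Proposition~\ref{key}.
    The middle pair does not, as the two sequences show that
    neither $\add(S \oplus P)$ nor $\add(Q \oplus I)$ is closed under extensions.
    Both posets of torsion classes are therefore pentagons.
\end{example}

\section{Flip-flop for functorially finite torsion classes}

\subsection{Restriction of the flip-flop} \label{sec restriction}

It remains to check that adding $P$, adding $I$ and applying $\rho$ do not affect functorial finiteness.
For the first two operations, compare \cite[Lemma~2.5]{Lad2} and \cite[section~6]{Gog}.
We use Theorem~\ref{Smalo} throughout.

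\begin{lemma} \label{ff adding}
    A class $\cU \in X_\Lambda$ is functorially finite in $\modcat \Lambda$ if and only if $\cU + P$ is.
    A class $\cV \in X_\Gamma$ is functorially finite in $\modcat \Gamma$ if and only if $\cV + I$ is.
\end{lemma}

\begin{proof}
    If $\cU = \Fac M$, then the torsion class $\cU + P$ equals $\Fac(M \oplus P)$.
    Conversely, let $\cU + P = \Fac(M \oplus P^n)$ with $M \in \cU$.
    For $U \in \cU$, choose a surjection $(a,b) : M^r \oplus P^{nr} \to U$.
    The cokernel of $a$ is a quotient of $P^{nr}$, so it lies in $\add P$.
    It is also a quotient of $U \in \lp P$, so it is zero.
    Hence $\cU = \Fac M$.

    This only used that $P$ is simple and projective, so the second statement follows by $k$-duality.
\end{proof}

\begin{lemma} \label{ff rho}
    Let $(\cU, \cV) \in Y$.
    Then $\cU$ is functorially finite in $\modcat \Lambda$ if and only if $\cV$ is functorially finite in $\modcat \Gamma$.
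\end{lemma}

\begin{proof}
    If $\cU$ is functorially finite, its torsion-free class $\cV + P$ equals $\Sub(N \oplus P^n)$ in $\modcat \Lambda$ for some $N \in \cV$.
    The functor $F$ is left exact and $FP = 0$.
    So every object of $\cV$ embeds, as a $\Gamma$-module, in a power of $N$.
    Thus the torsion-free class $\cV$ equals $\Sub N$ in $\modcat \Gamma$.

    If $\cV$ is functorially finite, its torsion class $\cU + I$ equals $\Fac(M \oplus I^n)$ in $\modcat \Gamma$ for some $M \in \cU$.
    The functor $G$ is right exact and $GI = 0$, so in the same way $\cU = \Fac M$ in $\modcat \Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro ff}]
    Let $X_\Lambda\ff \subseteq Y_\Lambda\ff$ and $X_\Gamma\ff \subseteq Y_\Gamma\ff$ be the subposets of classes
    which are functorially finite in $\modcat \Lambda$ and in $\modcat \Gamma$ respectively.
    By Lemma~\ref{ff adding} and Theorem~\ref{Smalo}, the isomorphisms of Proposition~\ref{decomposition} restrict to
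    \[\ftors \Lambda \simeq (X_\Lambda\ff \sqcup Y_\Lambda\ff, \leq_-), \qquad
      \ftors \Gamma \simeq (X_\Gamma\ff \sqcup Y_\Gamma\ff, \leq_+).\]
    By Lemma~\ref{ff rho}, the isomorphism $\rho$ takes $Y_\Lambda\ff$ onto $Y_\Gamma\ff$.
    By Proposition~\ref{key}, it then takes $X_\Lambda\ff$ onto $X_\Gamma\ff$.
    Hence $\ftors \Gamma \simeq (X_\Lambda\ff \sqcup Y_\Lambda\ff, \leq_+)$.
\end{proof}

\begin{remark}
    The statements about $\Lambda$ in Proposition~\ref{decomposition} and Lemma~\ref{ff adding}
    hold for any algebra with a simple projective module, with the same proofs.
    Together they give \cite[Theorem~3]{Gog}:
    for such an algebra, $\tors \Lambda$ has a flip-flop decomposition which restricts to $\ftors \Lambda$.
\end{remark}

\end{document}
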